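\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{ass}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\1{{\bf 1}}
\newcommand\eps{\varepsilon}
\newcommand\gd{\dot\gamma}

\begin{document}
\title[Flow curve with L\'evy noise]{The flow curve of the mean field elastoplastic model with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean field model of Lin and Wyart for a sheared amorphous solid. The stress $x$ of a block grows at the shear rate $\gd$ and, when $x>1$, is reset to $0$ at rate $(x-1)^\kappa$. Each reset gives the other blocks random kicks following a power law of index $\mu\in(0,2)$. The flow curve is rigorously understood for Gaussian kicks, but for power law kicks it has been studied only formally and numerically. We prove that the stationary state is unique and that its mean stress satisfies $\Sigma(\gd)-\Sigma_c\sim C_*\gd^{1/\beta}$ as $\gd\to0$, with $C_*>0$ and $\beta=\max(\mu,1)+\kappa$, except for an additional factor $\log(1/\gd)$ when $(\mu,\kappa)=(1,0)$. For $\kappa=0$ this is the prediction of Lin and Wyart. For $\kappa>0$ it shows, contrary to their expectation, that the exponent depends on the yielding rate even when the noise has heavy tails. For $1<\mu<2$ we also prove the thermal rounding law proposed by Popovi\'c, de Geus, Ji and Wyart.

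\textbf{AMS Classification 2020:} 60G51; 60K35; 76A05; 82C31
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the slow stationary flow of an amorphous solid, in a mean field description where the mechanical noise has heavy tails. The material is divided into blocks, each carrying a scalar stress $x$ which increases at the imposed shear rate $\gd>0$. A block yields at rate $r(x)$. Its stress is then reset to $0$, and all other blocks receive a small centered kick. The law $P_t$ of the stress evolves according to
\begin{equation}\label{eq:pde}
\partial_tP_t=-\gd\,\partial_xP_t+\omega_t\,\mathcal LP_t-rP_t+\omega_t\,\delta_0,\qquad \omega_t=\int r\,dP_t .
\end{equation}
Here $\omega_t$ is the plastic activity, and the symmetric operator $\mathcal L$ describes the kicks. The flow curve is the mean stress $\Sigma(\gd)$ in the stationary state. One expects a Herschel--Bulkley law $\Sigma(\gd)-\Sigma_c\approx\gd^{1/\beta}$ as $\gd\to0$, and the problem is to determine $\beta$.

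The case $\mathcal L={\rm const}\cdot\partial_x^2$ is the model of H\'ebraud and Lequeux \cite{HL}. It has been analysed in \cite{CCG}, \cite{O} and \cite{OR}, and in the glassy phase one has $\beta=2$. Elastic interactions, however, produce kicks with a power law distribution \cite{LC}, so that $\mathcal L$ should generate a L\'evy process. The resulting model has been studied by formal expansions and simulations in \cite{LW16}, \cite{LW18} and \cite{PFS}. Its stationary equation is no longer an ordinary differential equation, and we know of no rigorous result on its flow curve. We obtain the leading term of this curve for the whole range of tail indices.

\subsection{The model}
We work under the following condition on the noise.

\begin{ass}\label{ass:1}
There are $\mu\in(0,2)$ and $A,R>0$ such that
$$\mathcal L\varphi(x)=\int\big(\varphi(x+z)-\varphi(x)-z\varphi'(x)\big)\nu(z)\,dz,\qquad \nu(z)=A|z|^{-1-\mu}\1_{\{|z|\le R\}}.$$
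\end{ass}

The cut-off $R$ is the size of a kick from an adjacent block, see \cite{LW18} and \cite{PFS}. Isolated plastic events give $\mu=1$, while values in $(1,2)$ are used to model the noise of whole avalanches \cite{FJ}. At zero temperature the yielding rate is as follows.

\begin{ass}\label{ass:2}
For some $\kappa\ge0$ we have $r(x)=(x-1)^\kappa\1_{\{x>1\}}$.
\end{ass}

At temperature $T>0$ we use instead the activated rate of \cite{PGJW},
\begin{equation}\label{eq:rT}
r_T(x)=\exp\big(-((1-x)^+)^p/T\big),\qquad p\ge1 .
\end{equation}
A {\it stationary state} is a probability measure $P$ on $\R$ such that $\omega=\int r\,dP<\infty$ and
\begin{equation}\label{eq:stat}
\int\big[\gd\varphi'+\omega\mathcal L\varphi+r\,(\varphi(0)-\varphi)\big]dP=0\qquad\mbox{for all }\varphi\in C^2_b .
\end{equation}
For $\kappa=0$ this is the system (5)--(7) of Lin and Wyart \cite{LW18}, who write it in the variable $1-x$ and call $\omega$ the strain rate. We shall see that $\gd/\omega$ has a positive limit, so both conventions give the same exponents. As in \cite{LW18} and \cite{PGJW}, blocks yield only in the direction of the shear.

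Three questions about this model have been raised.

First, for $\kappa=0$, Lin and Wyart \cite{LW18} find that $\Sigma-\Sigma_c$ is of order $\gd^{1/\mu}$, $\gd\log(1/\gd)$ or $\gd$, according to whether $\mu>1$, $\mu=1$ or $\mu<1$. Their derivation matches power law solutions across a boundary layer. The sign of the leading coefficient is inferred from the assumption that the flow curve increases.

Second, a smooth energy landscape corresponds to $\kappa=1/2$ \cite{FJ}, and here the predictions disagree. It is argued in \cite[Section VII]{LW18} that smoothness should not affect $\beta$ in a mean field model with heavy tails, because a typical block jumps far beyond the threshold. On the other hand, scaling arguments and simulations for related models lead to $\beta=\mu+1/2$, see \cite{J}, \cite{FJ} and \cite{FKJ}. Stress dependent rates with Gaussian noise are studied in \cite{AM}.

Third, Popovi\'c, de Geus, Ji and Wyart \cite{PGJW} propose the law $\gd\approx T^{\beta/p}\Phi((\Sigma-\Sigma_c)/T^{1/p})$ at low temperature, together with the form of the left tail of $\Phi$; see also \cite{FKJ}. They compute this tail for Gaussian noise and leave the heavy tailed model open.

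We answer the first two questions for all $\mu$ and $\kappa$, and the third one for $1<\mu<2$.

Our approach is probabilistic. Once the activity is frozen, a block starts afresh at each reset. A stationary state is therefore the occupation measure of a killed L\'evy process with mean lifetime one, an interpretation used in \cite{PFS} to locate the transition at rest. The main step is an exact identity, derived from the Wiener--Hopf factorization, which writes the stress as an increasing function of $\gd/\omega$ plus a nonnegative remainder. It settles the sign of the leading coefficient, and it also gives the bounds needed in the boundary layer. When $\beta>1$, a finite yielding rate then acts as a small displacement of the threshold. Such displacements are familiar for discretely observed barriers, see \cite{BGK} for Brownian motion and \cite{BI} for L\'evy processes. The difference here is that the killing rate depends on the position, may vanish at the threshold or extend below it, and is coupled to the drift. For $\kappa=0$ we also use a random walk argument of Albrecher and Ivanovs \cite{AI}.

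\subsection{General notation}
We write $P(f)=\int f\,dP$, and $\Gamma$ is Euler's function. The relation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between two positive constants. The letter $C$ denotes a positive constant whose value may vary. It may depend on the fixed parameters of the model and on a compact subset of $(0,\infty)$ in which the drift $v$ and the level $b$ introduced below range. The words ``locally uniformly'' refer to such compact sets.

\section{Main results}
\subsection{The quasistatic state}
Let $L$ be the centered L\'evy process with generator $\mathcal L$. For $v>0$ put
$$X_t=X_0+vt+L_t .$$
We write $\E_x$ when $X_0=x$, and $\E=\E_0$. Let
$$\tau_b=\inf\{t\ge0:X_t>b\},\qquad M_v(b)=\E\tau_b,\qquad I=-\inf_{t\ge0}X_t ,$$
and let $g_v$ be the density of the measure $\int_0^\infty\P(X_t\in dx)\,dt$. The index $v$ is often omitted. We have $M=0$ on $(-\infty,0)$, and Wald's identity gives
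\begin{equation}\label{eq:wald}
b\le vM_v(b)\le b+R,\qquad b\ge0 .
\end{equation}
By Lemma \ref{lem:smooth} below, $M_v$ has a continuous derivative $m_v>0$ on $(0,\infty)$, and $M_v(1)$ is continuous and strictly decreasing in $v$. Hence there is a unique $v_c$ with $M_{v_c}(1)=1$. Taking $v=v_c$, we define the quasistatic state and the yield stress by
$$P_c(f)=\E\int_0^{\tau_1}f(X_t)\,dt,\qquad \Sigma_c=\int x\,P_c(dx),$$
and, still for $v=v_c$, the positive constant
\begin{equation}\label{eq:K}
K=m(1)\,\frac{\int_0^\infty\P(X_t<0)\,dt+\int_0^1g(1-x)M(x)\,dx}{\int_0^1g(1-x)m(x)\,dx}.
\end{equation}
Finally, let $\alpha=\max(\mu,1)$ and
\begin{equation}\label{eq:theta}
\theta=\theta(v)=\begin{cases}\mu/2&\mbox{if }\mu>1,\\ \pi^{-1}\arctan(\pi A/v)&\mbox{if }\mu=1,\\ 0&\mbox{if }\mu<1,\end{cases}\qquad\quad a=\alpha-\theta\in(0,1].
\end{equation}

\subsection{Asymptotics of the flow curve}

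\begin{theorem}\label{theo:main}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold, and put $\beta=\max(\mu,1)+\kappa$. For every $\gd>0$ there is exactly one stationary state $P_{\gd}$, and its mean $\Sigma(\gd)$ is finite.
\begin{enumerate}
\item There is a constant $C_*\in(0,\infty)$ such that, as $\gd\to0$,
$$\Sigma(\gd)-\Sigma_c\sim\begin{cases}C_*\,\gd^{1/\beta}&\mbox{if }(\mu,\kappa)\ne(1,0),\\ C_*\,\gd\log(1/\gd)&\mbox{if }(\mu,\kappa)=(1,0).\end{cases}$$
\item As $\gd\to0$, we have $\gd/\omega\to v_c$ and $P_{\gd}\to P_c$ weakly. The measure $P_c$ has a density $\pi_c$ such that $x^{-\theta(v_c)}\pi_c(1-x)$ has a positive finite limit as $x\downarrow0$.
\item If $\kappa=0$, then $\Sigma$ is strictly increasing on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
1. The proof gives $C_*$ in all cases. If $\beta>1$, then $C_*=K\ell\,v_c^{-1/\beta}$, where $\ell$ is defined by \eqref{eq:ell} with $v_0=v_c$ and $\varrho(\xi)=\xi^\kappa\1_{\{\xi>0\}}$. For $\kappa=0$ and $\mu>1$ this number equals
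\begin{equation}\label{eq:ell0}
\ell_0=\frac{(Ac_\mu)^{1/\mu}}{\sin(\pi/\mu)},\qquad\mbox{where } c_\mu=\int_\R\frac{1-\cos z}{|z|^{1+\mu}}\,dz .
\end{equation}
If $(\mu,\kappa)=(1,0)$, then $C_*=KA/v_c$. The remaining case is \eqref{eq:Csmall}.

2. For $\mu=1$ and $\kappa=1/2$ we get $\beta=3/2$. Thus the form of the yielding rate changes the exponent, although most blocks do cross the threshold by a jump of order one.

3. The number $\theta(v_c)$ is the pseudogap exponent found in \cite{LW16}. Once $P_c$ is identified, its value follows from classical fluctuation theory.
\end{remark}

Our second result concerns positive temperature.

\begin{theorem}\label{theo:thermal}
Suppose that Assumption \ref{ass:1} holds with $1<\mu<2$, and let $r=r_T$ be given by \eqref{eq:rT}. For all $\gd,T>0$ there is exactly one stationary state; call its mean $\Sigma_T(\gd)$. There is a continuous increasing bijection $\Phi:\R\to(0,\infty)$ such that for every $y\in\R$,
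$$\Sigma_T\big(T^{\mu/p}\Phi(y)\big)=\Sigma_c+T^{1/p}\,(y+o(1))\qquad\mbox{as }T\to0 .$$
With $C_*=K\ell_0v_c^{-1/\mu}$, it satisfies
$$\Phi(y)\sim(y/C_*)^\mu\quad(y\to+\infty),\qquad \Phi(y)\asymp|y|^{-\mu(p-1)}e^{-|y/K|^p}\quad(y\to-\infty).$$
\end{theorem}

\begin{remark}
These are formulas (23) and (26) of \cite{PGJW}, at imposed shear rate. Both theorems concern the stationary equation \eqref{eq:stat}. We do not treat convergence in time for \eqref{eq:pde}, nor the variant of \cite{PFS} in which blocks also yield below $-1$.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:3} states three lemmas on $X$ and identifies the stationary state. Section \ref{sec:4} contains the basic identity and the decomposition of the stress. The mean lifetime of a block is expanded in Section \ref{sec:5} for a constant yielding rate, and in Section \ref{sec:6} for the other rates. The two theorems are proved in Section \ref{sec:7}. The Appendix recalls the Wiener--Hopf factorization and proves the three lemmas.

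\section{Uniqueness of the stationary state}\label{sec:3}
\subsection{Preliminaries}
We have $\E e^{i\xi X_t}=e^{-t\Psi(\xi)}$, where $\Psi(\xi)=-iv\xi+\psi(\xi)$ and $\psi(\xi)=\int(1-\cos\xi z)\nu(z)dz$. For real $\xi$,
\begin{equation}\label{eq:psi}
0\le Ac_\mu|\xi|^\mu-\psi(\xi)\le C,\qquad \psi(\xi)\asymp\min(\xi^2,|\xi|^\mu),
\end{equation}
with $c_\mu$ as in \eqref{eq:ell0} and $c_1=\pi$. Therefore $\eps^\alpha\Psi(\xi/\eps)$ converges as $\eps\to0$, locally uniformly in $v$, to
$$\Psi_0(\xi)=Ac_\mu|\xi|^\mu\1_{\{\mu\ge1\}}-iv\xi\1_{\{\mu\le1\}}=|\Psi_0(1)|\,(-i\xi)^a(i\xi)^\theta .$$
Let $Z$ be the L\'evy process with exponent $\Psi_0$. It is symmetric stable if $\mu>1$, a Cauchy process with drift if $\mu=1$, and a pure drift if $\mu<1$.

Define the Wiener--Hopf factors by
$$\frac1{\phi_+(\lambda)}=\int_{[0,\infty)}e^{-\lambda b}M(db),\qquad \frac1{\phi_-(\lambda)}=\E e^{-\lambda I}.$$
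As recalled in the Appendix, they have the form
\begin{equation}\label{eq:ladder}
\phi_\pm(\lambda)=\phi_\pm(0)+d_\pm\lambda+\int_{(0,R]}(1-e^{-\lambda z})\,\Pi_\pm(dz),
\end{equation}
with $\phi_+(0)=0$ and $\phi_-(0)=1$. In particular they are entire functions, and
\begin{equation}\label{eq:WH}
\Psi(\xi)=\phi_+(-i\xi)\,\phi_-(i\xi),\qquad\xi\in\mathbb C .
\end{equation}
We shall use the functions
$$\chi(z)=\big(1+\Pi_-((z,\infty))\big)\1_{\{z>0\}},\qquad N(z)=d_++\int_0^z\Pi_+((y,\infty))\,dy\quad(z\ge0),$$
the primitives $\bar\chi(z)=\int_{-\infty}^z\chi(y)dy$ and $\bar M(z)=\int_{-\infty}^zM(y)dy$, and
$$F(v)=1-\E I-\bar M_v(1).$$
The next three lemmas are proved in the Appendix.

\begin{lemma}\label{lem:smooth}
The measure $M_v(db)$ has a density $m_v(b)$ which is positive and continuous in $(v,b)\in(0,\infty)^2$. The functions $v\mapsto M_v(1)$ and $F$ are of class $C^1$, with
\begin{gather*}
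\partial_vM_v(1)=-\int_0^1g(1-x)m(x)dx<0,\\
F'(v)=\int_0^\infty\P(X_t<0)dt+\int_0^1g(1-x)M(x)dx>0 .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:tails}
We have $d_-=0$. There are continuous functions $c_\pm(v)>0$ with $c_+c_-=|\Psi_0(1)|$ such that, as $z\downarrow0$ and locally uniformly in $v$,
\begin{gather*}
M(z)\sim\frac{z^a}{c_+\Gamma(1+a)},\qquad N(z)\sim\frac{c_+z^{1-a}}{\Gamma(2-a)},\\
\P(I\le z)\sim\frac{z^\theta}{c_-\Gamma(1+\theta)},\qquad \bar\chi(z)\sim\frac{c_-z^{1-\theta}}{\Gamma(2-\theta)} .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:over}
The overshoot $O_b=X_{\tau_b}-b\in[0,R]$ satisfies $\P(O_b\le z)\sim m(b)N(z)$ as $z\downarrow0$, locally uniformly in $(v,b)$.
\end{lemma}

Note that $\int_0^\infty(\chi-1)=\phi_-'(0)=\E I$. Moreover $\chi$ is nonincreasing and at least $1$ on $(0,\infty)$, so that $\chi(z)\ge(\bar\chi(2z)-\bar\chi(z))/z$. With \eqref{eq:wald} and the last two lemmas we obtain, for all $z>0$,
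\begin{equation}\label{eq:bounds}
\begin{gathered}
M(z)\le C(z^a+z),\qquad \bar\chi(z)\le C(z^{1-\theta}+z),\\
\chi(z)\ge z^{-\theta}/C,\qquad \P(O_b\le z)\le Cz^{1-a}.
\end{gathered}
\end{equation}

\subsection{Uniqueness}
Let $k:\R\to[0,\infty)$ be nondecreasing and not identically zero. The lifetime of $X$ killed at rate $k$ is
$$\zeta=\inf\Big\{t:\int_0^tk(X_s)ds>{\bf e}\Big\},$$
where ${\bf e}$ is an independent standard exponential variable. Its occupation measure $G(f)=\E\int_0^\zeta f(X_t)dt$ satisfies
\begin{equation}\label{eq:death}
G(kf)=\E f(X_\zeta),
\end{equation}
and likewise for other starting points. For small $\lambda>0$ we have $\Psi(i\lambda)>0$, so $e^{-\lambda X_t}$ is a supermartingale and $\P(\inf_{s\ge t}X_s\le b)\le e^{\lambda b-t\Psi(i\lambda)}$. Choosing $b$ with $k(b)>0$, we see that $\zeta$ has an exponential tail. In particular $G$ has finite mass and moments of all orders.

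For the rate $k=r/\omega$ we write $\mathcal T(v,\omega)=\E\zeta$.

\begin{proposition}\label{prop:stat}
Let $r$ be as in Assumption \ref{ass:2} or in \eqref{eq:rT}. Then $\mathcal T$ is strictly decreasing in $v$ and strictly increasing in $\omega$. For every $\gd>0$ there is a unique pair $(v,\omega)$ with
$$v\omega=\gd,\qquad \mathcal T(v,\omega)=1 .$$
The corresponding measure $G$ is the only stationary state, and $G(r)=\omega$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We have
\begin{equation}\label{eq:T}
\mathcal T(v,\omega)=\int_0^\infty\E\exp\Big(-\frac1\omega\int_0^tr(vs+L_s)ds\Big)dt .
\end{equation}
Since $L_s$ has a density and full support, $\mathcal T$ is continuous and has the stated monotonicity. By monotone convergence, $\mathcal T(\gd/\omega,\omega)$ increases from $0$ to $\infty$ with $\omega$. This gives the pair $(v,\omega)$.

For any $(v,\omega)$, Dynkin's formula and \eqref{eq:death} give $G(k)=1$ and
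\begin{equation}\label{eq:lin}
G(v\varphi'+\mathcal L\varphi-k\varphi)=-\varphi(0),\qquad\varphi\in C_b^2 .
\end{equation}
So $G$ is a stationary state when $v\omega=\gd$ and $\mathcal T(v,\omega)=1$.

{\bf Step 2.} Let $P$ be a stationary state and $\omega=P(r)$. The choice $\varphi=\arctan$ shows that $\omega>0$. Then $P$ solves \eqref{eq:lin} with $v=\gd/\omega$ and $k=r/\omega$. It suffices to prove that $\Delta=P-G$ vanishes, where $G$ corresponds to these parameters.

Let $u_q$ be the density of $\int_0^\infty e^{-qt}\P(X_t\in\cdot)dt$. Taking for $\varphi$ the $q$-resolvent of a function in $C_b^2$, we get
$$\Delta=(q\Delta-k\Delta)*u_q .$$
Thus $\Delta$ and $k\Delta$ belong to $L^1(\R)$. As $qu_q$ is a probability density,
$$\int{\rm sgn}(\Delta)\,\big((k\Delta)*qu_q\big)=q\int{\rm sgn}(\Delta)\,(\Delta*qu_q-\Delta)\le0 .$$
When $q\to\infty$ the left hand side tends to $\int k|\Delta|$. Hence $k\Delta=0$ and $\Delta=\Delta*qu_q$. Since $\Psi(\xi)\ne0$ for real $\xi\ne0$, the Fourier transform of $\Delta$ vanishes.
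\end{proof}

\section{Decomposition of the stress}\label{sec:4}
The following identity compares the mean of an arbitrary stopping time with that of a first passage time.

\begin{proposition}\label{prop:identity}
Let $\zeta$ be a stopping time with $\E_x\zeta<\infty$, possibly involving independent randomness. Then for almost every $b\in\R$,
\begin{equation}\label{eq:key}
\E_x\zeta=M(b-x)-\E_xM(b-X_\zeta)+\E_x\int_0^\zeta\chi(X_t-b)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Take $\lambda>0$ so small that $\Psi(i\lambda)>0$. Then $\E_y\int_0^\infty e^{-\lambda X_t}dt=e^{-\lambda y}/\Psi(i\lambda)$. The strong Markov property and \eqref{eq:WH} give
$$\phi_-(-\lambda)\,\E_x\int_0^\zeta e^{-\lambda X_t}dt=\frac{e^{-\lambda x}-\E_xe^{-\lambda X_\zeta}}{\phi_+(\lambda)} .$$
By \eqref{eq:ladder}, $d_-=0$ and the definition of $\phi_+$, we have the absolutely convergent integrals
$$\int_\R e^{-\lambda b}(1-\chi(y-b))\,db=\frac{e^{-\lambda y}\phi_-(-\lambda)}{\lambda},\qquad \int_\R e^{-\lambda b}M(b-y)\,db=\frac{e^{-\lambda y}}{\lambda\phi_+(\lambda)} .$$
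So the functions $b\mapsto\E_x\int_0^\zeta(1-\chi(X_t-b))dt$ and $b\mapsto M(b-x)-\E_xM(b-X_\zeta)$ have the same two-sided Laplace transform on an interval. They agree almost everywhere.
\end{proof}

\begin{proposition}\label{prop:stress}
We have $\Sigma_c=F(v_c)$. The mean of the stationary state $P$ with parameters $(v,\omega)$ is
\begin{equation}\label{eq:stress}
\Sigma=F(v)+J,\qquad J=\int\bar\chi(x-1)\,P(dx)+\E\bar M(1-X_\zeta)\ge0 .
\end{equation}
Consequently, as $v\to v_c$,
\begin{equation}\label{eq:reduce}
\Sigma-\Sigma_c=\Big(\frac K{m_{v_c}(1)}+o(1)\Big)\big(1-M_v(1)\big)+J .
\end{equation}
\end{proposition}

\begin{proof}
Since $\int_0^\infty(\chi-1)=\E I$, we have for every $y$
$$\int_{-\infty}^1(1-\chi(y-b))\,db=1-y-\E I+\bar\chi(y-1).$$
Take $x=0$ in \eqref{eq:key}, move the last term to the left, and integrate over $b<1$. As $\E\zeta=1$, this gives
$$1-\Sigma-\E I+\int\bar\chi(x-1)P(dx)=\bar M(1)-\E\bar M(1-X_\zeta),$$
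which is \eqref{eq:stress}. The same computation applies to $\tau_1$ when $v=v_c$, and then $J=0$. Finally, \eqref{eq:reduce} follows from Lemma \ref{lem:smooth} and \eqref{eq:K}.
\end{proof}

In the stationary state $1-M_v(1)=\E\zeta-M_v(1)$. The next two sections compute this excess lifetime for arbitrary parameters, without assuming that $\E\zeta=1$.

\section{Constant yielding rate}\label{sec:5}
In this section $k=\omega^{-1}\1_{(b,\infty)}$. Let $t_1<t_2<\dots$ be the epochs of an independent Poisson process of rate $1/\omega$, and $t_0=0$. We may take for $\zeta$ the first $t_n$, $n\ge1$, with $X_{t_n}>b$. Put $D=X_0-\inf_{t\le t_1}X_t$.

\begin{proposition}\label{prop:const}
For all $x\in\R$,
\begin{equation}\label{eq:exact}
\E_x\zeta=\omega+\E M(b-x+D).
\end{equation}
If $b=1$, $\omega\to0$ and $v\to v_0>0$, then, with $m$ and $M$ on the right taken at $v_0$,
$$\E\zeta-M_v(1)\sim\begin{cases}m(1)\,\ell_0\,\omega^{1/\mu}&\mbox{if }\mu>1,\\ m(1)\,A\,\omega\log(1/\omega)&\mbox{if }\mu=1,\\ \omega\,\big(1+\int_0^R(M(1+y)-M(1))\nu(y)dy\big)&\mbox{if }\mu<1 .\end{cases}$$
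\end{proposition}

\begin{proof}
{\bf Step 1.} We use the rearrangement of \cite{AI}. By translation we may take $x=0$ and $b\in\R$. For $n\ge1$, let $U_n=\sup_{[t_{n-1},t_n]}X-X_{t_{n-1}}$ and $D_n=\sup_{[t_{n-1},t_n]}X-X_{t_n}$. By (W1) of the Appendix these variables are all independent, and $D_n$ has the law of $D$. Let $D_0$ be a further independent copy of $D$. The sequence
$$\sup_{[t_{n-1},t_n]}X-D_0=\sum_{i=1}^n(U_i-D_{i-1}),\qquad n\ge1,$$
has the same law as $(X_{t_n})_{n\ge1}$. If $n'$ is the first index at which it exceeds $b$, then $t_{n'}$ is the first Poisson epoch after $\tau_{b+D_0}$. Using Wald's identity twice, we get $\E\zeta=\omega\E n'=\E t_{n'}=\omega+\E M(b+D)$.

{\bf Step 2.} Let $\mu\ge1$. We have $|\E X_t^--\E L_t^-|\le vt$ and
$$\E L_t^-=\frac1\pi\int_0^\infty(1-e^{-t\psi(\xi)})\,\xi^{-2}d\xi .$$
If $\mu>1$, \eqref{eq:psi} shows that this equals $\pi^{-1}\Gamma(1-1/\mu)(Ac_\mu t)^{1/\mu}+O(t)$. If $\mu=1$, splitting the integral at $1$ and $1/t$ gives $At\log^+(1/t)+O(t)$. By (W1), $\E D=\int_0^\infty t^{-1}e^{-t/\omega}\E X_t^-dt$, so that
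\begin{equation}\label{eq:ED}
\E D=\ell_0\omega^{1/\mu}+O(\omega)\quad(\mu>1),\qquad \E D=A\omega\log(1/\omega)+O(\omega)\quad(\mu=1).
\end{equation}
Doob's inequality for $L$ gives $\E D^2\le C\omega$. By Lemma \ref{lem:smooth} and \eqref{eq:wald}, for each $\eta>0$,
$$|M(1+y)-M(1)-m(1)y|\le\eta y+C_\eta y^2,\qquad y\ge0 .$$
The first two cases now follow from \eqref{eq:exact}.

{\bf Step 3.} Let $\mu<1$ and $v\le2v_0$. The sum $Y_t$ of the sizes of the negative jumps up to time $t$ is finite, and $-2v_0t_1-L_{t_1}\le D\le Y_{t_1}$. Both bounds are L\'evy processes evaluated at $t_1$, with L\'evy density $\nu$ on $(0,\infty)$. Hence $\omega^{-1}\P(D>y)\to\int_y^\infty\nu$ for all $y>0$. Also $\omega^{-1}\E D\le\int_0^Ry\nu(y)dy$. So the measures $\omega^{-1}y\,\P(D\in dy)$ converge weakly on $(0,\infty)$ to $y\nu(y)dy$. We conclude by integrating the bounded, jointly continuous function $(M_v(1+y)-M_v(1))/y$.
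\end{proof}

We next prove that the flow curve increases. The reason is that $\zeta$ solves an optimal stopping problem in which one may stop only at Poisson epochs, a type of problem studied in \cite{DW}.

\begin{proposition}\label{prop:mono}
Let $\kappa=0$ and $\gd'>\gd$, with parameters $(v',\omega')$ and $(v,\omega)$. Then $v'>v$ and $\Sigma(\gd')-\Sigma(\gd)\ge(v'-v)/2$.
\end{proposition}

\begin{proof}
The monotonicity of $\mathcal T$ forces $v'>v$ and $\omega'>\omega$. We work with $(v,\omega)$ and put $h(x)=\E_x\zeta$ and $w(x)=\int_x^1h(y)dy$. Then $w$ has the sign of $1-x$ and grows at most quadratically. Integrating the equation $h(y)=\omega+\E[h(y+X_{t_1});\,y+X_{t_1}\le1]$ from $x$ to $1$, we find a constant $c$ such that for all $x$,
$$w(x)=\E_x\int_0^{t_1}(c-X_t)\,dt+\E_xw^+(X_{t_1}).$$
Therefore $V_n=\int_0^{t_n}(c-X_t)dt+w^+(X_{t_n})$, $n\ge1$, is a supermartingale with $\E V_1=w(0)$, and it is a martingale until $X_{t_n}>1$. Stopping at $\zeta$ gives $w(0)=c-\Sigma(\gd)$.

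Now keep each epoch $t_n$ with probability $\omega/\omega'$, and let $\zeta'$ be the first kept epoch at which $v't+L_t>1$. This is the lifetime for $(v',\omega')$, so $\E\zeta'=1$. Stopping at $\zeta'$ gives
$$c-\Sigma(\gd)\ge\E\int_0^{\zeta'}(c-X_t)dt=c-\Sigma(\gd')+\tfrac12(v'-v)\,\E[(\zeta')^2],$$
and $\E[(\zeta')^2]\ge1$. Optional stopping is justified in both cases by the exponential tails of $\zeta$ and $\zeta'$.
\end{proof}

\section{The boundary layer}\label{sec:6}
\subsection{Rates vanishing below the threshold}
We fix a nondecreasing profile $\varrho:\R\to[0,\infty)$ and consider the rate
$$k(x)=\eps^{-\alpha}\varrho\big((x-b)/\eps\big).$$
Let $\zeta_Z$ be the lifetime of $Z$ killed at rate $\varrho$, and for $Z_0=\xi\ge0$ put
$$H(\xi)=\E_\xi\int_0^{\zeta_Z}Z_t^{-\theta}\1_{\{Z_t>0\}}\,dt .$$

\begin{proposition}\label{prop:layer}
Suppose that $\varrho=0$ on $(-\infty,0]$ and $\varrho(\xi)\ge\xi^\kappa/C$ for $\xi>0$, where $\kappa\ge0$ and $\beta=\alpha+\kappa>1$. If $\eps\to0$, $b\to1$ and $v\to v_0>0$, then
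$$\E\zeta=M_v(b)+m_{v_0}(1)\,\ell\,\eps+o(\eps),$$
where, all quantities being taken at $v_0$,
\begin{equation}\label{eq:ell}
\ell=\frac{|\Psi_0(1)|}{\Gamma(1-\theta)\Gamma(2-a)}\int_{[0,\infty)}H(\xi)\,d(\xi^{1-a})\in(0,\infty).
\end{equation}
For $a=1$ the measure $d(\xi^{1-a})$ means $\delta_0$.
\end{proposition}

\begin{proof}
Let $h(z)=\E_{b+z}\zeta$ for $z\ge0$. This function is nonincreasing. No killing occurs before $\tau_b$, so
\begin{equation}\label{eq:hO}
\E\zeta-M(b)=\E h(O_b).
\end{equation}
In Steps 1 and 2 we translate the threshold $b$ to $0$. When $\mu=1$ the exponents $a$ and $\theta$ depend on $v$. Before passing to the limit they are always taken at $v$, and afterwards at $v_0$.

{\bf Step 1.} We first bound $h$. For $y>0$ let
$$M^{[y]}(x)=\frac1y\int_y^{2y}M(s-x)\,ds,\qquad \chi^{[y]}(x)=\frac1y\int_y^{2y}\chi(x-s)\,ds\le\frac{\bar\chi(y)}y\,\1_{\{x>y\}} .$$
Averaging \eqref{eq:key} over levels in $[y,2y]$ and using \eqref{eq:death}, we obtain
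\begin{equation}\label{eq:avg}
h(z)=M^{[y]}(z)-\E_zM^{[y]}(X_\zeta)+\E_z\big[(\chi^{[y]}/k)(X_\zeta)\big].
\end{equation}
Since $k(y)\ge\eps^{-\beta}y^\kappa/C$, \eqref{eq:bounds} gives $h(z)\le M(2y-z)+C\eps^\beta y^{-\theta-\kappa}$ for $y\le R$. The choices $y=\eps$ and $y=z/2$ yield
\begin{equation}\label{eq:dom}
h(\eps\xi)\le C\eps^a(1+\xi)^{-\theta-\kappa},\qquad0\le\xi\le R/\eps .
\end{equation}

{\bf Step 2.} We show that for every $\xi\ge0$,
\begin{equation}\label{eq:hlim}
\eps^{-a}h(\eps\xi)\to\frac{c_-}{\Gamma(1-\theta)}\,H(\xi)<\infty .
\end{equation}
Start $X$ from $\eps\xi$. The process $\eps^{-1}X_{\eps^\alpha t}$ is killed at rate $\varrho$, and it converges in law to $Z$ in the Skorokhod space. We may assume that the convergence is almost sure. The process $Z$ spends no time in the countable set of discontinuities of $\varrho$, so the integrated killing rates converge to $\int_0^t\varrho(Z_s)ds$. This integral tends to infinity with $t$, because $Z$ is either recurrent or a positive drift. Almost surely, ${\bf e}$ is not one of the countably many values that the integral takes on its intervals of constancy or at the jump times of $Z$. Hence $X_\zeta/\eps\to Z_{\zeta_Z}$ in law. The limit has a density and is positive.

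Now take $y=\delta\eps$ in \eqref{eq:avg}, with $\delta>0$ fixed. As $X_\zeta>0$, each of the first two terms is at most $C(\delta\eps)^a$ in absolute value. By Lemma \ref{lem:tails}, the functions $x\mapsto\eps^{-a}(\chi^{[y]}/k)(\eps x)$ are uniformly bounded and converge, uniformly on bounded subsets of $(0,\infty)$, to
$$\frac{c_-}{\Gamma(1-\theta)}\,\frac{f_\delta(x)}{\varrho(x)},\qquad f_\delta(x)=\frac1\delta\int_\delta^{2\delta}(x-s)^{-\theta}\1_{\{x>s\}}ds .$$
So every limit point of $\eps^{-a}h(\eps\xi)$ lies within $C\delta^a$ of
$$\frac{c_-}{\Gamma(1-\theta)}\,\E_\xi\big[(f_\delta/\varrho)(Z_{\zeta_Z})\big].$$
For $x>0$ we have $f_\delta(x)\le Cx^{-\theta}$, and $f_\delta(x)\to x^{-\theta}$ as $\delta\to0$. Fatou's lemma and \eqref{eq:dom} show that $H(\xi)=\E_\xi[Z_{\zeta_Z}^{-\theta}/\varrho(Z_{\zeta_Z})]$ is finite. Dominated convergence then gives \eqref{eq:hlim}.

{\bf Step 3.} By \eqref{eq:hO},
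$$\frac{\E\zeta-M(b)}\eps=\int\eps^{-a}h(\eps\xi)\,\sigma_\eps(d\xi),\qquad \sigma_\eps=\eps^{a-1}\,\P(O_b/\eps\in\cdot\,).$$
By Lemmas \ref{lem:tails} and \ref{lem:over}, $\sigma_\eps([0,\xi])\to m_{v_0}(1)c_+\xi^{1-a}/\Gamma(2-a)$ for every $\xi>0$. The integrands are monotone, and $H$ is continuous almost everywhere for the limit measure. Indeed, this measure has no atoms if $a<1$, while if $a=1$ the function $H(\xi)=\int_0^\infty\exp(-\int_0^t\varrho(\xi+v_0s)ds)dt$ is continuous. Thus \eqref{eq:hlim} allows us to pass to the limit on each interval $[0,B]$.

For the remaining part, \eqref{eq:bounds} and \eqref{eq:dom} bound the integral over $(2^jB,2^{j+1}B]$ by $C(2^jB)^{1-a-\theta-\kappa}=C(2^jB)^{1-\beta}$. The sum over $j\ge0$ tends to $0$ as $B\to\infty$, since $\beta>1$. We conclude using $c_+c_-=|\Psi_0(1)|$ and $H>0$.
\end{proof}

If $\mu>1$, then $\ell$ does not depend on $v_0$. In this case, comparison with Proposition \ref{prop:const} shows that $\ell=\ell_0$ for $\varrho=\1_{(0,\infty)}$.

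\subsection{Activated rates}

\begin{proposition}\label{prop:thermal}
Let $1<\mu<2$ and $k=r_T/\omega$. There is a continuous increasing bijection $\Lambda:(0,\infty)\to\R$ such that if $T\to0$, $v\to v_0>0$ and $\omega T^{-\mu/p}\to u\in(0,\infty)$, then
$$\E\zeta=M_v(1)+m_{v_0}(1)\Lambda(u)\,T^{1/p}+o(T^{1/p}),\qquad \E\bar M(1-X_\zeta)=O(T^{2/p}).$$
Moreover $\Lambda(u)\sim\ell_0u^{1/\mu}$ as $u\to\infty$, and $u\asymp|\Lambda(u)|^{-\mu(p-1)}e^{-|\Lambda(u)|^p}$ as $u\to0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We estimate the effect of killing below a threshold $b\in[1/2,1]$. Let $\eps\le1$ and $k^0=\eps^{-\mu}\1_{(b,\infty)}$. Denote by $\zeta^0$ and $G^0$ the associated lifetime and occupation measure, and put $h^0(x)=\E_x\zeta^0$. By \eqref{eq:exact}, \eqref{eq:ED} and \eqref{eq:bounds},
\begin{equation}\label{eq:h0}
\E\zeta^0\le M(b)+C\eps,\qquad h^0(b-y)\le C(y^a+y)\quad\mbox{for }y\ge\eps .
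\end{equation}
For $y\ge\eps$, apply \eqref{eq:key} at a level $b'\in(b-2y,b-y)$. This gives
$$\chi(2y)\,G^0((b-y,b])\le\E\zeta^0-M(b')\le Cy,$$
so that $G^0((b-y,b])\le Cy^{1+\theta}$.

For a function $f\ge0$ on $(-\infty,0]$, put
$$\|f\|=\sup_{\xi\le0}(1+|\xi|)^5f(\xi),\qquad f_\eps(x)=\eps^{-\mu}f\big((x-b)/\eps\big)\1_{\{x\le b\}} .$$
Cut $(-\infty,b]$ at the points $b-2^j\eps$, $j\ge0$. The $j$-th piece has $G^0$-measure at most $C4^j\eps^{1+\theta}$. On this piece, $f_\eps\le C2^{-5j}\eps^{-\mu}\|f\|$, $h^0\le C2^j\eps^a$ and $\bar M(b-\cdot)\le C4^j\eps^{1+a}$. Since $a+\theta=\mu$, summation gives
\begin{equation}\label{eq:shell}
G^0(f_\eps h^0)\le C\eps\|f\|,\qquad G^0\big(f_\eps\bar M(b-\cdot)\big)\le C\eps^2\|f\| .
\end{equation}
Consider two nondecreasing rates $k'\ge k^0$ and $k=k'+f_\eps$, with lifetimes $\zeta'$ and $\zeta$. The Markov property gives $\E\zeta'-\E\zeta=\int f_\eps(x)\,\E_x\zeta'\,G(dx)$. As $G\le G^0$ and $\E_x\zeta'\le h^0(x)$, we get
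\begin{equation}\label{eq:lip}
0\le\E\zeta'-\E\zeta\le C\eps\|f\|,
\end{equation}
with a constant that depends neither on $k'$ nor on $f$.

{\bf Step 2.} Take $b=1$, $\eps=\omega^{1/\mu}$ and $s=\eps T^{-1/p}$, so that $s\to u^{1/\mu}$. The rate $r_T/\omega$ has the profile $\varrho_s(\xi)=\exp(-(s\xi^-)^p)$. The bound on $\E\bar M(1-X_\zeta)$ follows from \eqref{eq:death} and \eqref{eq:shell}.

We claim that the ratio $(\E\zeta-M_v(1))/(m_{v_0}(1)\eps)$ converges. The map $s\mapsto\varrho_s$ is monotone and continuous for $\|\cdot\|$, so by \eqref{eq:lip} we may assume that $s=u^{1/\mu}$. For the truncated profile $\varrho_s\1_{(-B,\infty)}$, the ratio converges to a limit independent of $v_0$, by Proposition \ref{prop:layer} with threshold $1-B\eps$ and Lemma \ref{lem:smooth}. By \eqref{eq:lip}, truncation changes the ratio by at most $C\|\varrho_s\1_{(-\infty,-B]}\|$, which tends to $0$ as $B\to\infty$. This proves the claim. We call the limit $\Lambda(u)/s$, and obtain the expansion of $\E\zeta$.

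{\bf Step 3.} For $\delta>0$ we have $\1_{(0,\infty)}\le\varrho_s\le\max(\varrho_s,\1_{(-\delta,\infty)})$. Proposition \ref{prop:layer} and \eqref{eq:lip} therefore give
$$\ell_0-\delta-C\|\varrho_s\1_{(-\infty,-\delta]}\|\le\Lambda(u)/s\le\ell_0 .$$
Letting $s\to\infty$ and then $\delta\to0$, we get $\Lambda(u)\sim\ell_0u^{1/\mu}$.

For small $u$, write $u=\lambda^{-\mu}e^{-x^p}$ with $x\ge1$ and $\lambda=px^{p-1}$. Take $\omega=uT^{\mu/p}$, and this time put $b=1-xT^{1/p}$ and $\eps=T^{1/p}/\lambda$. Then
$$\eps^\mu k(b+\eps\xi)=\exp\big(x^p-((x-\xi/\lambda)^+)^p\big).$$
This is at least $1$ for $\xi>0$, and by convexity at most $e^\xi$ for $\xi\le0$. For the rate $k'=k\1_{(b,\infty)}$ we have $M(b)\le\E\zeta'\le\E\zeta^0$. So \eqref{eq:h0} and \eqref{eq:lip} give $|\E\zeta-M(b)|\le C\eps$ for small $T$, with $C$ independent of $x$. Letting $T\to0$, we obtain $|\Lambda(u)+x|\le C/\lambda$. Hence, as $u\to0$, we have $\Lambda(u)\sim-x$ and $|\Lambda(u)|^p=x^p+O(1)$. This is the last assertion.

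{\bf Step 4.} By \eqref{eq:T}, $\E\zeta$ is a convex nonincreasing function of $1/\omega$. So $\Lambda$ is a finite, convex and nonincreasing function of $1/u$, and in particular it is continuous. By Step 3 it tends to $-\infty$ as $1/u\to\infty$, so it is constant on no interval. Its range is $\R$, again by Step 3.
\end{proof}

\section{Characterization of the flow curve}\label{sec:7}
From now on $(v,\omega)$ are the parameters of the stationary state. Since $\E\zeta=1$, Wald's identity gives
\begin{equation}\label{eq:mom}
\E|X_\zeta|\le v+(\E L_1^2)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Existence and uniqueness are given by Proposition \ref{prop:stat}, and item (3) by Proposition \ref{prop:mono}.

{\bf Step 1.} We prove item (2). For each fixed $v_0>0$, Propositions \ref{prop:const} and \ref{prop:layer} show that $\mathcal T(v_0,\gd/v_0)\to M_{v_0}(1)$ as $\gd\to0$. The left hand side is decreasing in $v_0$ and equals $1$ at $v_0=v$. The limit is larger than $1$ for $v_0<v_c$ and smaller than $1$ for $v_0>v_c$. Hence $v=\gd/\omega\to v_c$.

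Since $\zeta\ge\tau_1$, we have $M_v(1)\le1$, that is, $v\ge v_c$. Let $\tau^c$ be the first passage time of $v_ct+L_t$ above $1$. Both $\zeta$ and $\tau^c$ have mean $1$ and are at least $\tau_1$, so that
\begin{equation}\label{eq:L1}
\E|\zeta-\tau^c|\le2\,(1-M_v(1))\to0 .
\end{equation}
It follows that $P_{\gd}(f)\to P_c(f)$ for every bounded continuous $f$. By (W2) of the Appendix, $P_c$ is the law of $B-I$, where $B$ has density $m$ on $(0,1)$ and is independent of $I$. Thus, as $x\downarrow0$,
$$\pi_c(1-x)=\E[m(1-x+I);\,I\le x]\sim m(1)\,\P(I\le x),$$
and Lemma \ref{lem:tails} applies.

{\bf Step 2.} Let $\beta>1$ and $\eps=\omega^{1/\beta}$. The rate $r/\omega$ has the profile $\xi^\kappa\1_{\{\xi>0\}}$, so Proposition \ref{prop:layer} gives $1-M_v(1)\sim m_{v_c}(1)\ell\eps$. The second term of $J$ vanishes because $X_\zeta>1$. For the first term we use $P_{\gd}((1,\infty))\le\E(\zeta-\tau_1)$, together with \eqref{eq:death}, \eqref{eq:bounds} and \eqref{eq:mom}. For $0<\delta\le1$ we get
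$$J\le\bar\chi(\delta)\,(1-M_v(1))+\omega\delta^{-\kappa}\,\E\bar\chi(X_\zeta-1)\le C\delta^{1-\theta}\eps+C\delta^{-\kappa}\eps^\beta .$$
Hence $J=o(\eps)$, and \eqref{eq:reduce} gives $\Sigma-\Sigma_c\sim K\ell\,(\gd/v_c)^{1/\beta}$.

{\bf Step 3.} Let $\beta=1$, that is, $\kappa=0$ and $\mu\le1$. Now $J=\omega\E\bar\chi(X_\zeta-1)=O(\omega)$. If $\mu=1$, Proposition \ref{prop:const} and \eqref{eq:reduce} give
$$\Sigma-\Sigma_c\sim KA\,\omega\log(1/\omega)\sim(KA/v_c)\,\gd\log(1/\gd).$$
If $\mu<1$, the remainder $J$ contributes to the leading term. By \eqref{eq:L1} and $\E|L_\zeta-L_{\tau^c}|^2=\E L_1^2\;\E|\zeta-\tau^c|$, the variable $X_\zeta$ converges in $L^1$ to $v_c\tau^c+L_{\tau^c}$. Moreover $\bar\chi_v\to\bar\chi_{v_c}$ uniformly on bounded sets, because the Laplace transform $\phi_-(\lambda)/\lambda$ of $\chi$ is continuous in $v$. With the linear bound in \eqref{eq:bounds}, this shows that $J/\omega$ converges. We obtain $\Sigma-\Sigma_c\sim C_*\gd$, where, all quantities being taken at $v_c$,
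\begin{equation}\label{eq:Csmall}
C_*=\frac1{v_c}\Big[\frac K{m(1)}\Big(1+\int_0^R(M(1+y)-1)\,\nu(y)\,dy\Big)+\E\bar\chi(O_1)\Big]>0 .
\end{equation}
This completes the proof of item (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:thermal}]
Existence and uniqueness again follow from Proposition \ref{prop:stat}. Fix $u>0$, and let $\gd=v_cuT^{\mu/p}$ and $T\to0$. By Proposition \ref{prop:thermal}, $\mathcal T(v_0,\gd/v_0)\to M_{v_0}(1)$ for each fixed $v_0$. As above, this implies $v\to v_c$, and hence $\omega T^{-\mu/p}\to u$. The same proposition and \eqref{eq:mom} then give
\begin{gather*}
1-M_v(1)=m_{v_c}(1)\Lambda(u)T^{1/p}+o(T^{1/p}),\\
J=\omega\,\E\bar\chi(X_\zeta-1)+O(T^{2/p})=o(T^{1/p}).
\end{gather*}
By \eqref{eq:reduce}, $\Sigma_T(\gd)=\Sigma_c+T^{1/p}(K\Lambda(u)+o(1))$. All assertions follow with $\Phi(y)=v_c\Lambda^{-1}(y/K)$.
\end{proof}

\section{Appendix}
\subsection{Useful results on the Wiener--Hopf factorization}
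We use the following classical facts, see \cite[Chapters III and VI]{B} and \cite[Chapters 5--7]{K}. Let $S_t=\sup_{s\le t}X_s$, and let $e_q$ be an independent exponential time of rate $q$.

\begin{enumerate}
\item[(W1)] The variables $S_{e_q}$ and $S_{e_q}-X_{e_q}$ are independent, and the second has the law of $-\inf_{t\le e_q}X_t$. Spitzer's formula
$$\E e^{-\lambda S_{e_q}}=\exp\int_0^\infty t^{-1}e^{-qt}\,\E\big[e^{-\lambda X_t^+}-1\big]dt$$
holds, and so does its analogue for $-X$. In particular,
$$\E\big[-\inf_{t\le e_q}X_t\big]=\int_0^\infty t^{-1}e^{-qt}\,\E X_t^-\,dt .$$
\item[(W2)] In the limit $q\to0$,
$$\int_0^\infty\P(S_t\in db,\,S_t-X_t\in dy)\,dt=M(db)\,\P(I\in dy).$$
The functions $\phi_\pm$ are the Laplace exponents of the ascending and descending ladder height subordinators, suitably normalized, and $\Psi(\xi)=\phi_+(-i\xi)\phi_-(i\xi)$ for real $\xi$.
\item[(W3)] If $M$ has a density $m$ which is continuous on $(0,\infty)$, then for $b>0$ we have $\P(O_b=0)=d_+m(b)$ and
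$$\P(b-S_{\tau_b-}\in dy,\,O_b\in dz)=m(b-y)\,dy\,\Pi_+(y+dz),\qquad 0\le y\le b,\ z>0 .$$
\end{enumerate}
The jumps of the ladder heights are at most $R$. This gives \eqref{eq:ladder}, and \eqref{eq:WH} follows by analytic continuation. Differentiating \eqref{eq:WH} at $0$ gives $N(\infty)=\phi_+'(0)=v$.

\subsection{Proof of Lemma \ref{lem:smooth}}
For fixed $v$, the regularity of $M$ is studied in \cite{CM}. We give a direct argument which also controls the dependence on $v$.

{\bf Step 1.} By \eqref{eq:psi}, $L_t$ has a density $n_t(x)$ which is continuous in $(t,x)$, with $n_t(0)>0$. It satisfies
\begin{equation}\label{eq:heat}
n_t(x)\le\begin{cases}C\min(t^{-1/\mu},\,t|x|^{-1-\mu})&\mbox{if }t\le1,\\ Ct^{-1/2}\min(1,\,t/x^2)&\mbox{if }t\ge1 .\end{cases}
\end{equation}
The first line is the usual bound for stable densities. It applies because adding an independent compound Poisson process to $L$ produces a stable process. The second line follows from Fourier inversion, the inequality $n_t(x)\le2\|n_{t/2}\|_\infty\P(|L_{t/2}|\ge|x|/2)$, and Chebyshev's inequality. By dominated convergence, the functions
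$$g(x)=\int_0^\infty n_t(x-vt)\,dt,\qquad j(x)=x\int_0^\infty t^{-1}n_t(x-vt)\,dt$$
are positive and continuous in $(v,x)\in(0,\infty)^2$. Also, as $\delta\to0$,
\begin{equation}\label{eq:gui}
\int_0^\delta g(x)dx\le\int_0^1\min(1,C\delta t^{-1/\mu})dt+C\delta\to0 .
\end{equation}

We claim that $j\le C$ on $(0,1]$. Only times $t\le1$ need to be considered. Suppose that $\mu\ge1$, and split the integral at $t=x^\mu/(2v)$. Below this time we have $vt\le x/2$ and use $n_t(x-vt)\le Ctx^{-1-\mu}$. Above it we use $n_t\le Ct^{-1/\mu}$. Both contributions are bounded. Suppose next that $\mu<1$. The times with $|x-vt|\ge x/2$ contribute at most $Cx^{1-\mu}$. At the other times $t\asymp x$, and they contribute at most $C\int\min(x^{-1/\mu},x|y|^{-1-\mu})dy\le C$.

{\bf Step 2.} We have $q^{-1}\E e^{-\lambda S_{e_q}}\to1/\phi_+(\lambda)$ as $q\to0$. Taking ratios in Spitzer's formula, for two values of $\lambda$ or of $v$, we obtain
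\begin{equation}\label{eq:spitzer}
\frac{\phi_+'(\lambda)}{\phi_+(\lambda)}=\int_0^\infty e^{-\lambda x}j(x)dx,\qquad \log\frac{\phi_{+,v'}(\lambda)}{\phi_{+,v}(\lambda)}=\lambda\int_v^{v'}\!\!\int_0^\infty e^{-\lambda x}g_w(x)\,dx\,dw .
\end{equation}
The second identity shows that $\phi_+(\lambda)$ is continuous in $v$, so $M_v(db)$ is vaguely continuous in $v$. This measure has no atom at $0$: as $\P(X_t>0)\ge1/2$, Blumenthal's law gives $S_t>0$ for all $t>0$. The first identity then says that it has the density
$$m(b)=\frac1b\int_{[0,b)}j(b-x)\,M(dx).$$
By Step 1, $m$ is positive and jointly continuous.

Splitting the integral at $b/2$ and using \eqref{eq:gui}, we see that $\int_0^bg(b-x)m(x)dx$ is jointly continuous too. Laplace inversion of the second identity in \eqref{eq:spitzer} therefore gives, for all $b>0$,
$$M_v(b)-M_{v'}(b)=\int_v^{v'}\!\!\int_0^bg_w(b-x)m_w(x)\,dx\,dw .$$
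This yields the derivatives of $M_v(1)$ and $\bar M_v(1)$. Finally, $\E I=\int_0^\infty t^{-1}\E X_t^-dt$ by (W1). Its derivative in $v$ is $-\int_0^\infty\P(X_t<0)dt$, which is finite and continuous. \qed

\subsection{Proof of Lemma \ref{lem:tails}}
We use integral formulas of the type introduced in \cite{BD}. For $\lambda>0$, the functions $\log\phi_+(-i\lambda\xi)$ and $\log\phi_-(i\lambda\xi)$ are holomorphic in the upper and in the lower half plane, respectively. Their imaginary parts are bounded by $\pi/2$. Transported to the disc they belong to the Hardy space $H^2$, so the formulas of Cauchy and Poisson apply. On the real line their sum is $\log\Psi(\lambda\xi)$, and hence
$$\frac{\lambda\phi_+'(\lambda)}{\phi_+(\lambda)}=\frac1{2\pi}\int_\R\frac{\log\Psi(\lambda\xi)}{(\xi-i)^2}\,d\xi,\qquad \log\big(\phi_+(\lambda)\phi_-(\lambda)\big)=\frac1\pi\int_\R\frac{\log\Psi(\lambda\xi)}{1+\xi^2}\,d\xi .$$
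The same formulas hold for $\Psi_0$, with the factors $|\Psi_0(1)|\lambda^a$ and $\lambda^\theta$. By \eqref{eq:psi}, there is $\eta\in(0,1)$ such that $|\log\Psi(\xi)-\log\Psi_0(\xi)|\le C|\xi|^{-\eta}$ for all real $\xi\ne0$. Subtracting, we find that as $\lambda\to\infty$,
$$\frac{\lambda\phi_+'(\lambda)}{\phi_+(\lambda)}=a+O(\lambda^{-\eta}),\qquad \phi_+(\lambda)\phi_-(\lambda)=|\Psi_0(1)|\lambda^\alpha\big(1+O(\lambda^{-\eta})\big).$$
Integration of the first relation gives $\phi_+(\lambda)\sim c_+\lambda^a$ locally uniformly in $v$, with $c_+$ positive and continuous. The second then gives $\phi_-(\lambda)\sim c_-\lambda^\theta$, with $c_+c_-=|\Psi_0(1)|$. Since $\theta<1$, we have $d_-=0$.

The four monotone functions of the lemma have the Laplace--Stieltjes transforms $1/\phi_+$, $\phi_+/\lambda$, $1/\phi_-$ and $\phi_-/\lambda$. Given sequences $v_n\to v$ and $z_n\to0$, rescale their argument by $z_n$ and apply the continuity theorem for Laplace transforms. This gives the four asymptotics along these sequences, hence locally uniformly. \qed

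\subsection{Proof of Lemma \ref{lem:over}}
Fix a small $\delta>0$. On the event $\{0<O_b\le z,\ S_{\tau_b-}<b-\delta\}$, the process jumps at time $\tau_b$ from below $b-\delta$ into $(b,b+z]$. By the compensation formula, this event has probability at most $M(b)A\delta^{-1-\mu}z$. So (W3) gives
$$\P(O_b\le z)=d_+m(b)+\int_0^\delta m(b-y)\,\Pi_+((y,y+z])\,dy+O_\delta(z).$$
Moreover,
$$d_++\int_0^\delta\Pi_+((y,y+z])\,dy=N(z)-\int_\delta^{\delta+z}\Pi_+((y,\infty))\,dy,$$
and the last integral is at most $zN(\infty)/\delta=zv/\delta$. Since $a>0$, Lemma \ref{lem:tails} shows that $z=o(N(z))$. We conclude by letting first $z\to0$ and then $\delta\to0$, using the joint continuity of $m$. \qed

\end{document}
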